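\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert#1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Stability of twisted spectral data and statistical limit laws via almost idempotent iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For many chaotic maps, the variance in the central limit theorem and the rate function for large deviations can be read off from the leading eigenvalue of a twisted transfer operator.
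Crimmins and Froyland showed that this eigenvalue, its eigenprojection, and all their derivatives in the twist parameter are H\"older stable under perturbations of Keller--Liverani type.
We give a short, self-contained proof of their theorem.
One fixed iterate of the perturbed operator turns out to be almost idempotent in the strong norm, and a binomial series then produces the eigenprojection, its analyticity and a uniform spectral gap.
The proof uses no resolvent estimates, no compactness, and neither the Keller--Liverani theorem nor analytic perturbation theory.
\end{abstract}

\maketitle

\section{Introduction}

The statistical behaviour of an expanding map $T$ is commonly studied through its transfer operator $\LL$, acting on a Banach space $(B,\norm{\cdot})$ on which it has a spectral gap.
Adding noise, changing $T$ or discretising $\LL$ gives operators $\LL_\epsilon$ that are usually far from $\LL$ in operator norm.
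Keller \cite{K82} observed that they are often close to $\LL$ in the norm $\tnorm{A}=\sup_{\norm{f}\le1}\abs{Af}$, where $\abs{\cdot}$ is a weaker norm on $B$.
Keller and Liverani \cite{KL99} proved that such closeness, together with a uniform Lasota--Yorke inequality, makes isolated eigenvalues stable.
We refer to their hypotheses, recalled in Definition \ref{def:KL}, as (KL).

Limit laws for an observable $g$ involve the whole family of twisted operators $\LL(z)f=\LL(e^{zg}f)$.
If $\lambda(z)$ is the leading eigenvalue of $\LL(z)$ and $g$ is centred, then the Nagaev--Guivarc'h method \cite{HH01} identifies the variance $\sigma_g^2$ with $\lambda^{(2)}(0)$, and the rate function $r_g$ with the convex conjugate of $\ln\lambda$.
To perturb these quantities one needs spectral stability that is uniform in $z$.
This is the main result of Crimmins and Froyland \cite[Theorems A and 2.6]{CF19}, and our purpose is to give it a simpler proof.
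We state it informally here and precisely in Theorem \ref{thm:main}.

\begin{mainthm}[\cite{CF19}]\label{thmA}
Suppose that $\{A_\epsilon\}_{\epsilon\ge0}$ satisfies (KL), and that $A_0$ has a spectral gap below a simple eigenvalue whose modulus exceeds the Lasota--Yorke contraction rate.
Let $M(z)$ be an analytic twist that is locally bounded in the weak norm.
Then for small $\epsilon$ and $z$:
\begin{enumerate}
\item $A_\epsilon M(z)$ has a quasi-compact decomposition $\lambda_\epsilon(z)\Pi_\epsilon(z)+N_\epsilon(z)$ that is analytic in $z$;
\item as $\epsilon\to0$, every $z$-derivative of $\lambda_\epsilon$, $\Pi_\epsilon$ and $N_\epsilon$ converges to its unperturbed counterpart, uniformly in $z$ and at a H\"older rate, operators being compared in $\tnorm{\cdot}$.
\end{enumerate}
\end{mainthm}

The second main result of \cite{CF19} follows quickly; see Theorems \ref{thm:var} and \ref{thm:rate}.

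\begin{mainthm}[\cite{CF19}]\label{thmB}
In the setting of the Nagaev--Guivarc'h method, the variance and the rate function are H\"older stable under perturbations of $\LL$ that satisfy (KL).
\end{mainthm}

The proof of Theorem \ref{thmA} in \cite{CF19} verifies (KL) for each twisted family, applies analytic perturbation theory \cite{Kato} to $A_0M(z)$, and bounds the resolvents of these operators uniformly in $z$.
It then follows the constants through the proofs in \cite{KL99}.
The sequel \cite{CF20} quotes the theorem in order to treat Anosov maps.
A different route to results of Keller--Liverani type, designed for cocycles, uses cone fields and graph transforms on the Grassmannian \cite{C19}.

Our argument needs none of these tools.
A high iterate $E=A_\epsilon^p$ need not be close in operator norm to $A_0^p$, but we show that \emph{it is close in operator norm to its own square}.
This is an open condition, so it survives a small twist without further work.
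An explicit power series in $E$ is then the leading eigenprojection.

The surrounding techniques have a history.
Baladi and Young \cite{BY93} work with a fixed high iterate, assuming it to be close in operator norm to the unperturbed one.
Splitting an iterate into two blocks, one to make the weak norm small and one to transfer this to the strong norm, is a familiar device for operators that preserve the integral; see Conze and Raugi \cite{CR07}, or \cite[Appendix A]{GL26}.
There it is applied on the common invariant hyperplane of mean-zero functions.
Here no such hyperplane is given, and we apply it to $E^2-E$ instead.
The correction of an almost idempotent to an idempotent is Banach algebra folklore; see e.g.\ \cite[Proposition 3.1]{Ki24}.
Comparing two evolutions at a logarithmic time is a standard method for invariant measures \cite{SS00}, \cite[Section 7]{G15}.
The use of Cauchy's formula for the derivatives, and the deduction of Theorem \ref{thmB}, follow \cite{CF19}.

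The paper is arranged as follows.
Section \ref{sec:setting} fixes the hypotheses, and Section \ref{sec:main} contains the entire proof of Theorem \ref{thmA}.
Section \ref{sec:exponent} is a supplement, used nowhere else, which shows that the method also gives the Keller--Liverani H\"older exponent.
Theorem \ref{thmB} is proved in Section \ref{sec:stat}.

\section{Spectral stability}

Throughout, $(B,\norm{\cdot})$ is a complex Banach space with a second norm $\abs{\cdot}\le\norm{\cdot}$, and $L(B)$ is the algebra of bounded operators on $(B,\norm{\cdot})$.
For $A\in L(B)$ we write $\norm{A}$ and $\abs{A}$ for the two operator norms, $\rho(A)$ for the spectral radius, and $\tnorm{A}=\sup_{\norm{f}\le1}\abs{Af}$.
Thus $\tnorm{A}\le\norm{A}$ and $\tnorm{YAZ}\le\abs{Y}\,\tnorm{A}\,\norm{Z}$.
We put $D_\theta=\{z\in\C:\abs{z}<\theta\}$.

\subsection{Quasi-compact operators, perturbations and twists}\label{sec:setting}

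The terminology is that of \cite{CF19}.

\begin{definition}
An operator $A\in L(B)$ is \emph{simple quasi-compact}, with leading eigenvalue $\lambda$, if $A=\lambda\Pi+N$ for a rank-one projection $\Pi\in L(B)$ and an operator $N$ with $\Pi N=N\Pi=0$ and $\rho(N)<\abs{\lambda}$.
\end{definition}

In this case $A^n=\lambda^n\Pi+N^n$ for $n\ge1$, so $\lambda^{-n}A^n\to\Pi$ in $L(B)$.
In particular the decomposition is unique.

\begin{definition}\label{def:KL}
A family $\{A_\epsilon\}_{\epsilon\ge0}\subseteq L(B)$ satisfies \emph{(KL)} if there are $\alpha\in(0,1)$ and $C_1,C_2,C_3,K_1,K_2>0$ such that, for all $\epsilon\ge0$, $n\ge1$ and $f\in B$,
\begin{enumerate}[label=\textup{(KL\arabic*)}]
\item\label{KL1} $\tnorm{A_\epsilon-A_0}\le\tau(\epsilon)$, where $\tau(\epsilon)>0$ for $\epsilon>0$ and $\lim_{\epsilon\to0}\tau(\epsilon)=\tau(0)=0$;
\item\label{KL2} $\abs{A_\epsilon^n}\le C_1K_1^n$;
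\item\label{KL3} $\norm{A_\epsilon^nf}\le C_2\alpha^n\norm{f}+C_3K_2^n\abs{f}$.
\end{enumerate}
\end{definition}

\begin{definition}
A \emph{twist} is an analytic map $M$ from an open neighbourhood $D\subseteq\C$ of $0$ into $L(B)$ with $M(0)=\Id$.
It is \emph{compactly $\abs{\cdot}$-bounded} if $\abs{M(z)}$ is bounded on each compact subset of $D$.
We write $A_\epsilon(z)=A_\epsilon M(z)$.
\end{definition}

\subsection{Stability of the twisted spectral data}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that $\{A_\epsilon\}_{\epsilon\ge0}$ satisfies (KL), that $A_0$ is simple quasi-compact with leading eigenvalue $\lambda_0$, and that $\alpha<\abs{\lambda_0}$.
Let $M$ be a compactly $\abs{\cdot}$-bounded twist.
Then there are $\theta,\epsilon_0,\eta,C>0$ such that the following hold for every $\epsilon\in[0,\epsilon_0]$.
\begin{enumerate}
\item For $z\in D_\theta$ the operator $A_\epsilon(z)$ is simple quasi-compact, and the maps $\lambda_\epsilon(\cdot)$, $\Pi_\epsilon(\cdot)$, $N_\epsilon(\cdot)$ in its decomposition $A_\epsilon(z)=\lambda_\epsilon(z)\Pi_\epsilon(z)+N_\epsilon(z)$ are analytic on $D_\theta$.
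\item For all $z\in D_\theta$ and $j\ge0$,
\[
\max\Big\{\abs{\lambda_\epsilon^{(j)}(z)-\lambda_0^{(j)}(z)},\ \tnorm{\Pi_\epsilon^{(j)}(z)-\Pi_0^{(j)}(z)},\ \tnorm{N_\epsilon^{(j)}(z)-N_0^{(j)}(z)}\Big\}\le C\,j!\,\theta^{-j}\,\tau(\epsilon)^\eta .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.6]{CF19}, in which the constants may depend on a compact subset of $D_\theta$.
The estimate there is printed with $\lambda_\epsilon^{(j)}(0)$ in place of $\lambda_0^{(j)}(z)$, and likewise for $\Pi$ and $N$; its proof and \cite[Theorem A]{CF19} show that the form above is meant.
It is also assumed in \cite{CF19} that the unit ball of $B$ is $\abs{\cdot}$-compact and that $\tau$ is monotone and upper semicontinuous.
We do not use these assumptions.
\end{remark}

The proof has three steps.
We find an almost idempotent iterate, correct it to a projection, and compare the perturbed and unperturbed operators after about $\ln(1/\tau(\epsilon))$ iterations.

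\subsubsection*{Proof of Theorem \ref{thm:main}}

Dividing every $A_\epsilon$ by $\lambda_0$ divides $\tau,\alpha,K_1,K_2$ by $\abs{\lambda_0}$.
We may therefore assume that $\lambda_0=1$, and still $\alpha<1$.
Then $A_0^n$ converges in $L(B)$ to a rank-one projection $P$.

We restrict $z$ to a closed disc about $0$ in $D$.
By \ref{KL2} and \ref{KL3} with $n=1$, there is $K\ge2$ such that $\abs{A_\epsilon(z)}$, $\norm{A_\epsilon(z)}$ and $\norm{M(z)}$ are all at most $K/2$.
The telescoping identity
\begin{equation}\label{eq:tel}
Y^n-Z^n=\sum_{k=0}^{n-1}Y^k(Y-Z)Z^{n-1-k}
\end{equation}
and the bound $n(K/2)^n\le K^n$ give
\begin{align}
\tnorm{A_\epsilon(z)^n-A_0(z)^n}&\le K^n\tau(\epsilon),\label{eq:eps}\\
\norm{A_\epsilon(z)^n-A_\epsilon^n}&\le K^n\norm{M(z)-\Id}.\label{eq:z}
\end{align}

\medskip\noindent\textbf{Step 1: An almost idempotent iterate.}

\begin{lemma}\label{lem:almost}
There is $H>0$ with the following property.
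For every $\delta>0$ there are $p\ge1$ and $\epsilon_0,\theta>0$ such that, for $\epsilon\in[0,\epsilon_0]$ and $z\in D_{2\theta}$, the operator $E=A_\epsilon(z)^p$ satisfies
\[
\norm{E}<H,\qquad\norm{E^2-E}<\delta,\qquad\norm{E(\Id-P)}<\delta,\qquad\tnorm{E-P}<\delta .
\]
\end{lemma}

\begin{proof}
Write $\limsup$ for the upper limit as $\epsilon\to0$, with the value $\epsilon=0$ included.
Since \eqref{eq:z} is uniform in $\epsilon$, it is enough to find $p$ such that, at $z=0$, the upper limits of the four quantities satisfy these strict inequalities.

By \ref{KL3}, every $Y\in L(B)$ satisfies
\begin{equation}\label{eq:LY}
\norm{A_\epsilon^kY}\le C_2\alpha^k\norm{Y}+C_3K_2^k\tnorm{Y}.
\end{equation}
Put $h_n=\limsup\norm{A_\epsilon^n}\le K^n$, and fix $\ell\ge1$ with $C_2\alpha^\ell\le\frac12$.
Taking $Y=A_\epsilon^n$ and using \eqref{eq:eps} gives
\[
h_{n+\ell}\le\tfrac12h_n+C_3K_2^\ell\sup\nolimits_j\norm{A_0^j}.
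\]
Hence $(h_n)$ is bounded, and we fix $H>\sup_nh_n$.

Now let $p>k$ and $E=A_\epsilon^p$.
Apply \eqref{eq:LY} to $Y=A_\epsilon^{2p-k}-A_\epsilon^{p-k}$ and to $Y=A_\epsilon^{p-k}(\Id-P)$.
By \eqref{eq:eps},
\begin{align*}
\limsup\norm{E^2-E}&\le2HC_2\alpha^k+C_3K_2^k\norm{A_0^{2p-k}-A_0^{p-k}},\\
\limsup\norm{E(\Id-P)}&\le\norm{\Id-P}HC_2\alpha^k+C_3K_2^k\norm{A_0^{p-k}(\Id-P)},
\end{align*}
and also $\limsup\tnorm{E-P}\le\norm{A_0^p-P}$.
Choose $k$ so that both terms containing $\alpha^k$ are less than $\delta/2$.
The remaining terms tend to $0$ as $p\to\infty$, because $A_0^n\to P$.
Any sufficiently large $p$ therefore works.
\end{proof}

\medskip\noindent\textbf{Step 2: The quasi-compact decomposition.}
From now on, constants implied by $O(\cdot)$ are independent of $\epsilon$, $z$ and the number of iterations $n$.

\begin{lemma}\label{lem:gap}
There are $\epsilon_0,\theta>0$ and $0<r<s<1$ such that, for $\epsilon\in[0,\epsilon_0]$ and $z\in D_{2\theta}$, the operator $A=A_\epsilon(z)$ is simple quasi-compact.
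In its decomposition $A=\lambda\Pi+N$ each of $\lambda,\Pi,N$ is analytic in $z$, and
\[
\abs{\lambda}\ge s,\qquad\norm{N^n}=O(r^n),\qquad\norm{\Pi}\le H+1,\qquad\tnorm{\Pi}\ge\tfrac12\tnorm{P}.
\]
\end{lemma}

\begin{proof}
Take $E=A^p$ from Lemma \ref{lem:almost}, with $\delta\le\frac18$ to be chosen, and set
\[
G=E-E^2,\qquad U=(2E-\Id)\sum_{k=0}^\infty\binom{2k}{k}G^k,\qquad\Pi=\tfrac12(\Id+U),\qquad R=E-\Pi .
\]
As $\binom{2k}{k}\le4^k$, the series converges absolutely and uniformly.
So $\Pi$ is analytic in $z$ and commutes with $A$.
The series is that of $(1-4x)^{-1/2}$, while $(2E-\Id)^2=\Id-4G$.
Hence $U^2=\Id$, that is, $\Pi^2=\Pi$.
Moreover
\[
\norm{R}\le(H+\tfrac12)\sum_{k\ge1}(4\delta)^k\le(8H+4)\delta .
\]
Since $H$ does not depend on $\delta$, the last two bounds of Lemma \ref{lem:almost} let us fix $\delta$ so small that
\[
\norm{R}\le\tfrac14,\qquad\norm{\Pi(\Id-P)}<1,\qquad\tnorm{\Pi-P}\le\tfrac12\tnorm{P}.
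\]
This gives the stated bounds on $\Pi$, and in particular $\Pi\ne0$.
If $\Pi f=f$ and $Pf=0$, then $f=\Pi(\Id-P)f$, so $f=0$.
Thus $P$ is injective on the range of $\Pi$, and $\Pi$ has rank one.

It follows that $A\Pi=\lambda\Pi$ for a scalar $\lambda$.
This scalar is analytic in $z$, being locally a quotient $\varphi(A\Pi)/\varphi(\Pi)$ with $\varphi\in L(B)^*$.
Put $N=A(\Id-\Pi)$, $r=(1/4)^{1/p}$ and $s=(3/4)^{1/p}$.
From $R\Pi=(\lambda^p-1)\Pi$ we get $\abs{\lambda^p-1}\le\frac14$, so $\abs{\lambda}\ge s$.
Finally $E(\Id-\Pi)=R(\Id-\Pi)$, so for $n=kp+j\ge1$ with $0\le j<p$,
\[
\norm{N^n}=\norm{A^jR^k(\Id-\Pi)}\le K^p\,4^{-k}(H+2)=O(r^n).
\]
In particular $\rho(N)\le r<\abs{\lambda}$.
\end{proof}

\medskip\noindent\textbf{Step 3: The H\"older estimate.}
Part (1) of the theorem is proved, and part (2) is trivial for $\epsilon=0$.
Decreasing $\epsilon_0$, we may assume that $t=\tau(\epsilon)\in(0,1)$.
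For $z\in D_{2\theta}$ write $A_\epsilon(z)=\lambda\Pi+N$ and $A_0(z)=\tilde\lambda\tilde\Pi+\tilde N$.
Put $\kappa=\lambda/\tilde\lambda$ and
\begin{equation}\label{eq:Delta}
\Delta_n=\kappa^n\Pi-\tilde\Pi=\tilde\lambda^{-n}\big(A_\epsilon(z)^n-A_0(z)^n-N^n+\tilde N^n\big),\qquad n\ge1 .
\end{equation}
Two consecutive terms of this sequence control all the spectral data, because
\begin{align*}
(\kappa-1)\tilde\Pi&=\Delta_{n+1}-\kappa\Delta_n,\\
\Pi-\tilde\Pi&=\Delta_n-(\kappa^n-1)\Pi,\\
N-\tilde N&=A_\epsilon(z)-A_0(z)-(\lambda-\tilde\lambda)\Pi-\tilde\lambda(\Pi-\tilde\Pi).
\end{align*}
Indeed, let $\xi_n=\tnorm{\Delta_n}+\tnorm{\Delta_{n+1}}$.
Since $\abs{\lambda},\abs{\tilde\lambda}\in[s,K]$ and $\tnorm{\tilde\Pi}\ge\frac12\tnorm{P}>0$, the first identity gives $\abs{\kappa-1}=O(\xi_n)$.
Also $\abs{\kappa^n-1}\le e^{n\abs{\kappa-1}}-1$.
So for any choice of $n$ with $n\xi_n=O(1)$,
\begin{equation}\label{eq:compare}
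\abs{\lambda-\tilde\lambda}+\tnorm{\Pi-\tilde\Pi}+\tnorm{N-\tilde N}=O(n\xi_n+t).
\end{equation}
Choose $n=\lceil\ln(1/t)/\ln(K/r)\rceil$, so that $K^nt\le r^n$.
By \eqref{eq:Delta}, \eqref{eq:eps} and Lemma \ref{lem:gap} we have $\xi_n=O((r/s)^n)$.
Hence
\[
n\xi_n=O\big((r/s)^{n/2}\big)=O(t^\eta),\qquad\text{where }\ \eta=\frac{\ln(s/r)}{2\ln(K/r)}\in(0,1).
\]
Now \eqref{eq:compare} is the required estimate for $j=0$, on all of $D_{2\theta}$.
For $z\in D_\theta$ and $j\ge1$, apply Cauchy's formula to the three differences on the circle of radius $\theta$ about $z$.
The operator-valued integrals converge in $L(B)$, on which $\tnorm{\cdot}$ is a continuous norm, so the usual estimate gives the factor $j!\,\theta^{-j}$.
This proves Theorem \ref{thm:main}.\qed

\subsection{The size of the H\"older exponent}\label{sec:exponent}

No exponent is specified in the statement of \cite[Theorem 2.6]{CF19}.
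Its proof inherits from \cite{KL99} one of the form $\ln(r'/\alpha)/\ln(\max\{K_1,K_2\}/\alpha)$, where $\alpha<r'<\abs{\lambda_0}$ and $\alpha,K_1,K_2$ are (KL) constants valid for all small $z$, including $z=0$.
We recover such exponents by sharpening \eqref{eq:eps}, balancing the two terms of \ref{KL3} as in \cite{KL99}.
Note that $K_1\ge\abs{\lambda_0}$, by \ref{KL2} applied to the leading eigenvector.

\begin{proposition}
In Theorem \ref{thm:main} one may take any positive $\eta<\ln(\abs{\lambda_0}/\alpha)/\ln(K_1/\alpha)$, with $\theta,\epsilon_0,C$ depending on $\eta$.
\end{proposition}

\begin{proof}
We keep the normalisation $\lambda_0=1$ and the notation $A$, $r$, $t$ above.
Choose $a\in(\alpha,1)$ and $b>K_1$ with $\beta=\ln(1/a)/\ln(b/a)>\eta$, and then $\gamma>1$ with $\gamma^2r^{\beta-\eta}<1$.
By Theorem \ref{thm:main}, after decreasing $\theta$ and $\epsilon_0$ we have $\gamma^{-1}\le\abs{\lambda_\epsilon(z)}\le\gamma$ on $D_{2\theta}$, and so $\norm{A^n}=O(\gamma^n)$.

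Fix $\ell\ge1$ with $C_1K_1^\ell<b^\ell$ and $C_2\alpha^\ell<a^\ell$.
Cauchy's formula for $M(z)f$ gives $\abs{M(z)-\Id}=O(\abs{z})$, and \eqref{eq:z} holds equally with $\abs{\cdot}$ in place of $\norm{\cdot}$.
Decreasing $\theta$ again, we obtain $\abs{A^\ell}\le b^\ell$ and $\norm{A^\ell f}\le a^\ell\norm{f}+C_3K_2^\ell\abs{f}$.
As $a<b$, iteration yields
\[
\abs{A^n}=O(b^n),\qquad\norm{A^nf}=O\big(a^n\norm{f}+b^n\abs{f}\big).
\]
Let $Y=A-A_0(z)$, and let $i\ge0$ be the largest integer with $b^it\le a^i$, so that $a^i=O(t^\beta)$.
For $k\le i$ we have $\tnorm{A^kY}=O(b^it)=O(t^\beta)$.
For $k>i$ we have $\tnorm{A^kY}\le\norm{A^{k-i}}\norm{A^iY}=O(\gamma^kt^\beta)$.
By \eqref{eq:tel},
\[
\tnorm{A_\epsilon(z)^n-A_0(z)^n}=O(n\gamma^nt^\beta).
\]
Take $n$ with $r^n\le t<r^{n-1}$.
As $\beta<1$, \eqref{eq:Delta} gives
\[
n\xi_n=O(n^2\gamma^{2n}t^\beta)=O\big(n^2(\gamma^2r^{\beta-\eta})^n\,t^\eta\big)=O(t^\eta),
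\]
and we conclude from \eqref{eq:compare} as before.
\end{proof}

\section{Stability of statistical limit laws}\label{sec:stat}

We adopt the setting of \cite[Section 3]{CF19}.
Let $\LL$ be the transfer operator of a non-singular map $T$ of a probability space $(X,m)$, and let $\abs{\cdot}$ be the $L^1(m)$ norm.
Let $B\subseteq L^1(m)$ be a Banach algebra with $\abs{\cdot}\le\norm{\cdot}$ that contains the constants, is closed under conjugation and modulus, and has $\abs{\cdot}$-compact unit ball.
Assume that $\LL$ is simple quasi-compact on $B$ with $\rho(\LL)=1$.
Since $\LL$ preserves integrals, its leading eigenvalue is $1$.
Let $\mu$ be the invariant probability measure with density in $B$, fix a real $g\in B\cap L^\infty(m)$ with $\int g\,d\mu=0$, and put $S_ng=\sum_{k<n}g\circ T^k$.

The twist $M(z)f=e^{zg}f$ is entire and satisfies $\abs{M(z)}\le e^{\abs{z}\norm{g}_\infty}$.
So Theorem \ref{thm:main} applies to any family $\{\LL_\epsilon\}_{\epsilon\ge0}$ that satisfies (KL) with $\LL_0=\LL$, and we fix such a family.
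Since $\int\Pi_0(0)1\,dm=1$, we may take $\theta$ and $\epsilon_0$ so small that $\int\Pi_\epsilon(z)1\,dm$ never vanishes.
For real $z\in(-\theta,\theta)$ put $\Lambda_\epsilon(z)=\ln\abs{\lambda_\epsilon(z)}$.

We use two classical facts about the unperturbed system; see \cite[Lemma IV.3, Proposition VIII.3]{HH01} and \cite[Theorems 1 and 2]{AV15}.
First, $S_ng/\sqrt n$ converges in law under $\mu$ to a centred Gaussian of variance $\sigma_g^2=\lambda_0^{(2)}(0)$.
Second, if $\sigma_g^2>0$ and $\theta$ is small, then $\frac1n\ln\mu(S_ng>ny)\to-r_g(y)$ for positive $y$ in $J=\Lambda_0'((-\theta,\theta))$, where
\[
r_g(y)=\sup_{z\in(-\theta,\theta)}\big(yz-\Lambda_0(z)\big),\qquad y\in J .
\]

\subsection{Stability of the variance}

\begin{theorem}\label{thm:var}
For $\epsilon\in[0,\epsilon_0]$ one has $\abs{\lambda_\epsilon^{(2)}(0)-\sigma_g^2}=O(\tau(\epsilon)^\eta)$.
\end{theorem}

\begin{proof}
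Take $j=2$ and $z=0$ in Theorem \ref{thm:main}.
\end{proof}

\subsection{Stability of the rate function}

For a closed interval $V\subseteq(-\theta,\theta)$ let $\Lambda_{\epsilon,V}^*(y)=\sup_{z\in V}(yz-\Lambda_\epsilon(z))$.
As in \cite{CF20}, the modulus in the definition of $\Lambda_\epsilon$ allows operators that are not positive.
Part (1) below shows that for positive operators this agrees with the definition in \cite{CF19}.

\begin{theorem}\label{thm:rate}
Let $\epsilon\in[0,\epsilon_0]$.
\begin{enumerate}
\item If $\LL_\epsilon$ is positive, then $\lambda_\epsilon(z)>0$ for $z\in(-\theta,\theta)$.
\item Uniformly in $V$, one has $\sup_{y\in\R}\abs{\Lambda_{\epsilon,V}^*(y)-\Lambda_{0,V}^*(y)}=O(\tau(\epsilon)^\eta)$.
\item For each compact $W\subseteq J$ there is $V$ with $\Lambda_{0,V}^*=r_g$ on $W$.
For this $V$, one has $\sup_{y\in W}\abs{\Lambda_{\epsilon,V}^*(y)-r_g(y)}=O(\tau(\epsilon)^\eta)$.
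\end{enumerate}
\end{theorem}

\begin{proof}
For real $z$ let $u_n=\int\LL_\epsilon(z)^n1\,dm$.
Then $\lambda_\epsilon(z)^{-n}u_n\to\int\Pi_\epsilon(z)1\,dm\ne0$, so $u_{n+1}/u_n\to\lambda_\epsilon(z)\ne0$.
If $\LL_\epsilon$ is positive then $u_n\ge0$, which proves (1).

As $\abs{\lambda_\epsilon(z)}\ge s$, the supremum in (2) is at most
\[
\sup_{z\in V}\abs{\Lambda_\epsilon(z)-\Lambda_0(z)}\le s^{-1}\sup_{z\in D_\theta}\abs{\lambda_\epsilon(z)-\lambda_0(z)}=O(\tau(\epsilon)^\eta).
\]

For $\epsilon=0$ we have $u_n=\int e^{zS_ng}\,dm$, so $\Lambda_0=\lim\frac1n\ln u_n$ is convex by H\"older's inequality.
Choose $V$ containing points where $\Lambda_0'$ equals $\min W$ and $\max W$.
For $y\in W$ the concave function $z\mapsto yz-\Lambda_0(z)$ then has a critical point in $V$, where it attains its supremum over $(-\theta,\theta)$.
Together with (2), this proves (3).
\end{proof}

\end{document}
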